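\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\Pol{{\mathcal P}}
\DeclareMathOperator{\sgn}{sgn}

\title{Implicit representations below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a semialgebraic graph, the vertices are points of $\reals^d$ and the edges are given by the signs of a constant number of polynomials of constant degree. Cardinal and Sharir showed that these graphs have adjacency labels of $O(n^{1-2/(d+1)+\eps})$ bits. For every $d\ge2$, we improve this to $O(n^{\alpha_d}\log^{3/2}n)$ bits, where $\alpha_d=d(d-1)/(2d^2-1)$. The previous exponent tends to $1$ with the dimension, while $\alpha_d$ is always smaller than $1/2$. For unit disk graphs and segment intersection graphs, the exponent drops from $1/3$ to $2/7$, which is beyond the reach of biclique decompositions for general two-dimensional predicates.

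We also determine what can be achieved without geometry. Every hereditary family of speed $2^{O(n\log n)}$ has labels of $O(\sqrt n\log n)$ bits, which answers a question of Alon. Some such families require $\Omega(\sqrt n\log n)$ bits, which sharpens the lower bound of Hatami and Hatami. We give matching bounds for faster speeds as well.
\end{abstract}

\section{Introduction}

An implicit representation distributes the description of a graph among its vertices, so that the shares of two vertices reveal whether they are adjacent. We study how small the shares can be for graphs defined by polynomial inequalities. We begin with the definitions and the encoding principle behind our schemes. The results appear in Section~\ref{sec:results}.

\subsection{Adjacency labeling schemes}

Graphs are simple and undirected, families are closed under isomorphism, and logarithms are binary. An \emph{$L(n)$-bit adjacency labeling scheme} for a family is a function of two binary strings, the \emph{decoder}, with the following property: the vertices of any $n$-vertex member can be given $L(n)$-bit labels on which the decoder returns the adjacency relation~\cite{KNR}.

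A family is \emph{hereditary} if it is closed under induced subgraphs. Its \emph{speed} $s(n)$ counts its members with vertex set $[n]$. Our decoders for semialgebraic families are computable. For arbitrary hereditary families we follow Alon~\cite{Alon} and do not require this, although our decoder is computable whenever membership in the family is decidable.

\subsection{Semialgebraic graphs}

Fix real polynomials $f_1,\ldots,f_t$ in $2d$ variables, of degree at most $t$. A family is \emph{$d$-dimensional semialgebraic} if the vertices of each member can be mapped to $\reals^d$ so that the adjacency of $x$ and $y$ is a fixed function of the signs of $f_1(x,y),\ldots,f_t(x,y)$. Unit disk graphs have $d=2$ and disk graphs have $d=3$. Implicit constants may depend on $d$ and $t$.

\subsection{Adjacency labeling schemes via dictionaries}

Take a small group of columns of an adjacency matrix. We let the vertices of the group store a common \emph{key}, and every other vertex store a short \emph{code}, which the key translates into its row on these columns. The next lemma produces keys and codes from a counting hypothesis alone. Its proof is a form of the halving argument from online learning~\cite{Lit}.

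\begin{lemma}\label{lem:dict}
Let $k\ge2$ and $b\ge0$ be integers, $\Omega$ a finite ordered set, and $\M\subseteq\Omega^k$ with $|\M|\le2^{kb}$. Let $(w_i)_{i\in I}$ be a finite family of elements of $\Omega$, with $|I|\ge k$, such that $(w_{i_1},\ldots,w_{i_k})\in\M$ for all distinct $i_1,\ldots,i_k\in I$. Then there are a key of $kb+O(\log k)$ bits and, for each $i\in I$, a code of $b+O(\log k)$ bits, such that $w_i$ can be computed from $\M$, $b$, the key, and the code of $i$.
\end{lemma}

\begin{proof}
For a sequence $Z$ of elements of $\Omega$, let $N(Z)$ be the number of members of $\M$ that begin with $Z$. Start with $Z$ empty. While $|Z|<k$ and some unused index $i$ satisfies $N(Zw_i)<2^{-b}N(Z)$, append $w_i$ to $Z$ and mark $i$ as used.

We always have $N(Z)\ge1$, since $Z$ can be completed with unused indices. After $k$ steps we would have $N(Z)<2^{-kb}|\M|\le1$. Hence the process stops with $|Z|<k$.

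Call $w\in\Omega$ \emph{frequent} if $N(Zw)\ge2^{-b}N(Z)$. The numbers $N(Zw)$ sum to $N(Z)$, so at most $2^b$ elements are frequent. Every $w_i$ is frequent or occurs in $Z$. The key consists of $|Z|$ and the lexicographic rank in $\M$ of a member that begins with $Z$. The code of $i$ is a flag, followed by the rank of $w_i$ among the frequent elements or by its position in $Z$.
\end{proof}

\subsection{Our results}\label{sec:results}

Our main result concerns semialgebraic families. For $d\ge2$, put
\[
\alpha_d=\frac{d(d-1)}{2d^2-1}=\Bigl(2+\frac1d+\frac1{d-1}\Bigr)^{-1}.
\]

\begin{thm}\label{thm:main}
For $d\ge2$, every $d$-dimensional semialgebraic family has an $O(n^{\alpha_d}\log^{3/2}n)$-bit adjacency labeling scheme.
\end{thm}

The best previous bound is $O(n^{1-2/(d+1)+\eps})$ for every $\eps>0$, due to Cardinal and Sharir~\cite{CS}. The new exponent is smaller in every dimension $d\ge2$:
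\[
\begin{array}{l|ccccc}
d&2&3&4&5&\to\infty\\\hline
\text{Cardinal and Sharir}&1/3&1/2&3/5&2/3&1\\
\text{Theorem~\ref{thm:main}}&2/7&6/17&12/31&20/49&1/2
\end{array}
\]
For $d=1$, $O(\log n)$ bits suffice, because each $f_i(\cdot,y)$ changes sign $O(1)$ times along the sorted points.

\begin{corollary}\label{cor:geo}
Unit disk graphs and segment intersection graphs have $O(n^{2/7}\log^{3/2}n)$-bit adjacency labeling schemes. Disk graphs have an $O(n^{6/17}\log^{3/2}n)$-bit scheme.
\end{corollary}

Lemma~\ref{lem:dict} also applies to hereditary families with no geometric structure.

\begin{thm}\label{thm:upper}
Every hereditary family of speed $s$ has an adjacency labeling scheme with labels of $O\bigl(\log s(2\lceil\sqrt n\,\rceil)+\sqrt n\log n\bigr)$ bits.
\end{thm}

This bound cannot be improved by more than a constant factor.

\begin{thm}\label{thm:lower}
Let $0<\gamma<1$. Let $\varphi$ be a real function such that, for large $x$, $\varphi(x)$ is nondecreasing, $\varphi(x)/x$ is nonincreasing, and $\log x\le\varphi(x)\le x^{1-\gamma}$. There is a hereditary family of speed $2^{O(n\varphi(n))}$ for which every adjacency labeling scheme needs $\Omega(\sqrt n\,\varphi(\sqrt n))$ bits.
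\end{thm}

\begin{corollary}\label{cor:tight}
In the worst case, the optimal label length of a hereditary family is $\Theta(\sqrt n\log n)$ for speed $2^{O(n\log n)}$, and $\Theta(n^{(1+\beta)/2})$ for speed $2^{O(n^{1+\beta})}$ with fixed $0<\beta<1$.
\end{corollary}

\subsection{Discussion}

Fitch~\cite{Fitch} gave the first labels of length $n^{1-\Omega(1)}$ for semialgebraic families. An argument of Alon~\cite{Alon} yields $O(n^{1-1/d}\log n)$ bits. Cardinal and Sharir~\cite{CS} obtained their bound by letting each vertex list the bicliques that contain it in a balanced biclique decomposition, and they asked for an improvement. For general predicates with $d=2$, such lists cannot beat the exponent $1/3$. Indeed, $n$ points and $n$ lines can have $\Omega(n^{4/3})$ incidences, and every biclique of their incidence graph is a star.

Ignoring logarithms, our scheme arises in three steps. Dictionaries for groups of $m$ vertices give labels of length $m+n/m$. Forming the groups by polynomial partitioning gives $m+(n/m)^{1-1/d}$. Finally, we show that a key is needed only for a random subset of about $m^{d/(d+1)}$ \emph{seeds} in each group, and this gives $m^{d/(d+1)}+(n/m)^{1-1/d}$. The idea of storing the combinatorial type of small blocks was used by Cardinal, Chan, Iacono, Langerman, and Ooms~\cite{CCILO} to encode order types in a centralized data structure.

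For hereditary families of speed $2^{O(n\log n)}$, Hatami and Hatami~\cite{HH} proved a lower bound of $n^{1/2-\delta}$ for every $\delta>0$, with a family depending on $\delta$, and asked whether the exponent $1/2$ can be increased. Alon~\cite[Section~3]{Alon} asked whether $O(\sqrt n\log n)$ bits always suffice. He also asked whether $O(n^{2/3}\log n)$ bits suffice for speed $2^{n^{1+\beta}}$ with $\beta$ small. Theorem~\ref{thm:upper} answers both of Alon's questions affirmatively, so the exponent $1/2$ cannot be increased. Tight bounds were known for hereditary families of speed $2^{\Omega(n^2)}$~\cite{BEGS} and for monotone families~\cite{BDSZZ}. Theorem~\ref{thm:lower} shows that the speed alone cannot account for an exponent below $1/2$ in Theorem~\ref{thm:main}.

Two limitations should be noted. First, we do not show that $\alpha_d$ is optimal. We know of no lower bound beyond $\Omega(\log n)$ for semialgebraic families, and the existence of logarithmic, or even $n^{o(1)}$-bit, labels remains open. Second, our decoders enumerate large sets, so they are not efficient, whereas the decoder of~\cite{CS} runs in linear time.

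\subsection{Polynomial partitioning and other tools}

We use the following three results.

\begin{lemma}[Warren~\cite{Warren}; Pollack and Roy~\cite{PR}]\label{lem:signs}
Any $N$ real polynomials of degree at most $\Delta$ in $v\le N$ variables realize at most $(O(\Delta N/v))^v$ sign vectors in $\{-,0,+\}^N$.
\end{lemma}

\begin{lemma}[Guth and Katz~\cite{GK}; see \cite{BB,ST} for the last assertion]\label{lem:gk}
For any $n$ points in $\reals^d$ and $1\le r\le n$, there is a nonzero polynomial $g$ of degree $O(r^{1/d})$ such that $\{g\ne0\}$ has $O(r)$ connected components, each containing at most $n/r$ of the points. The zero set of any nonzero polynomial of degree at most $t$ meets $O(r^{1-1/d})$ of these components.
\end{lemma}

\begin{lemma}[Chazelle and Welzl~\cite{CW}; Haussler~\cite{Haussler}]\label{lem:path}
Let $d\ge2$. Consider a set system on $r$ elements in which any $k\ge1$ sets divide the elements into $O(k^d)$ classes. The elements can be ordered so that every set separates $O(r^{1-1/d})$ consecutive pairs.
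\end{lemma}

We also use basic properties of semialgebraic sets: quantifier elimination, cylindrical decomposition, definable choice, and the fiber dimension formula~\cite{BPR,vdD}.

\subsection{Plan of the paper}

Section~\ref{sec:semi} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:geo}. Section~\ref{sec:her} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Semialgebraic graphs}\label{sec:semi}

Let $\Pol$ be the space of real polynomials $f(x,y)$ of degree at most $t$, where $x,y\in\reals^d$. We identify a polynomial with its coefficient vector. We prove the following bipartite form of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:bip}
Let $d\ge2$ and $f\in\Pol$, and let $P,Q\subset\reals^d$ be finite sets with $|P|\le n$. The elements of $P$ and $Q$ can be given labels of $O(n^{\alpha_d}\log^{3/2}n)$ bits, such that an algorithm depending only on $d$ and $t$ computes $\sgn f(x,y)$ from the labels of $x\in P$ and $y\in Q$.
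\end{prop}

Theorem~\ref{thm:main} follows by taking both $P$ and $Q$ to be the vertex set, and concatenating the $2t$ labels that a vertex receives for $f_1,\ldots,f_t$.

The statements about disks in Corollary~\ref{cor:geo} are special cases. For segments we use the reduction in~\cite{CS}. Rotate the plane so that no segment is vertical. Two segments meet if and only if their horizontal projections overlap and neither has both endpoints strictly on one side of the line supporting the other. These conditions are determined by $O(1)$ signs of polynomials, each involving an endpoint or the supporting line of either segment. Thus Proposition~\ref{prop:bip} applies with $d=2$.

We may assume that \emph{$f$ has no zero on $P\times Q$}. Indeed, for small $\eta>0$, the polynomials $f+\eta$ and $f-\eta$ have this property, and their signs together determine that of $f$. Throughout, integer parameters needed by a decoder are written into the labels, at logarithmic cost.

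\subsection{Sample points}

We first show that any strict sign vector on a finite set is realized by a point defined by at most $d$ elements of that set. This is a variant of the usual construction of sample points in an arrangement~\cite{BPR}. Since the exact number $d$ matters for us, we give a proof.

\begin{lemma}\label{lem:sample}
There are finitely many semialgebraic maps $F_\sigma(f,\delta,\bar a)$ with values in $\reals^d$, defined over $\mathbb Q$ and depending only on $d$ and $t$, with the following property. Here $f\in\Pol$, $\delta\in\reals^d$, and $\bar a$ is a tuple of points of $\reals^d$ whose length depends on $\sigma$ and is at most $d$.

For every $f\in\Pol$ and every finite $A\subset\reals^d$, there is a vector $\delta$ such that, whenever $B\subseteq A$ and $y\in\reals^d$ satisfy $f(a,y)\ne0$ for all $a\in B$, there are an index $\sigma$ and a tuple $\bar a$ of points of $B$ with
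\[
\sgn f\bigl(a,F_\sigma(f,\delta,\bar a)\bigr)=\sgn f(a,y)\qquad\text{for all }a\in B.
\]
\end{lemma}

\begin{proof}
For $j=0,\ldots,d$, we define finitely many semialgebraic families of subsets of $\reals^d$, with parameters $f,\delta_1,\ldots,\delta_j,a_1,\ldots,a_j$. Their nonempty members are the \emph{pieces of level $j$}. The only piece of level $0$ is $\reals^d$. Given a family $W$ of level $j-1$, consider the set of all parameter values and points $y$ such that
\[
y\in W\quad\text{and}\quad|f(a_j,y)|=\delta_j.
\]
Take a cylindrical decomposition of this set, with the parameters as the first coordinates. Its cells are families of level $j$. Every piece is connected, being a fiber of a cell. For each family $\sigma$ of each level, definable choice gives a semialgebraic map $F_\sigma$ that selects a point of the piece when it is nonempty, and equals $0$ otherwise. All of this can be done over $\mathbb Q$.

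Now fix $f$ and $A$. For a nonempty $B\subseteq A$ and $\xi\in\{-1,1\}^B$, put $g_{B,\xi}(y)=\min_{a\in B}\xi_af(a,y)$. We choose $\delta_1,\ldots,\delta_d>0$ in turn. Once $\delta_1,\ldots,\delta_{j-1}$ are fixed, there are finitely many pieces $W$ of level $j-1$ whose points $a_i$ lie in $A$. Choose $\delta_j$ so that, for all these $W$:
\begin{enumerate}
\item[(a)] for each $a\in A$, the set $\{y\in W:|f(a,y)|=\delta_j\}$ is empty or has smaller dimension than $W$;
\item[(b)] every function $g_{B,\xi}$ that is positive somewhere on $W$ exceeds $\delta_j$ somewhere on $W$.
\end{enumerate}
Condition (a) excludes finitely many values, and (b) holds for all small enough values.

Let $B$ and $y$ be as in the statement, with $B\ne\emptyset$, as the other case is trivial. Put $\xi_a=\sgn f(a,y)$, $g=g_{B,\xi}$, and $U=\{g>0\}$. It suffices to find a piece contained in $U$ whose points $a_i$ lie in $B$.

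The piece of level $0$ meets $U$. Suppose that a piece $W$ of level $j-1<d$ meets $U$ but is not contained in it. By (b) and the connectedness of $W$, we have $g=\delta_j$ at some point of $W$. At that point, $|f(a_j,\cdot)|=\delta_j$ for some $a_j\in B$. The point therefore lies in a piece of level $j$, which meets $U$ and, by (a), has smaller dimension than $W$. If we reach level $d$, the piece is connected and has dimension $0$. It is then a single point of $U$.
\end{proof}

\subsection{Random seeds}

A random set is likely to contain an edge of a given hypergraph, unless all edges contain one of a few small sets. This dichotomy is familiar from work on robust sunflowers~\cite{Rossman,ALWZ}. We need the following version.

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a family of $h$-element subsets of a finite set $A$, where $1\le h\le d$. Let $S$ contain each element of $A$ independently with probability $p$, and let $R\ge1/p$ be an integer. At least one of the following holds.
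\begin{enumerate}
\item[(i)] The probability that $S$ contains no member of $\Gamma$ is at most $\exp(-pR/2^{d+1})$.
\item[(ii)] $\Gamma$ has a \emph{small cover}: a collection of nonempty subsets of members of $\Gamma$, with at most $2^dR^j$ sets of each size $j$, such that every member of $\Gamma$ contains one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $\Gamma'\subseteq\Gamma$ such that every set $K$ with $0\le|K|\le h$ lies in at most $R^{h-|K|}$ members of $\Gamma'$. Call $K$ \emph{tight} if equality holds.

Suppose that the empty set is tight, so that $|\Gamma'|=R^h$. The expected number of members of $\Gamma'$ inside $S$ is $\mu=(pR)^h$. Summing over ordered pairs of intersecting members, including equal ones, we get
\[
\bar\Delta:=\sum_{T\cap T'\ne\emptyset}p^{|T\cup T'|}\le\mu\sum_{j=1}^h\binom hj(pR)^{h-j}\le2^d\mu\,(pR)^{h-1}.
\]
By Janson's inequality~\cite[Theorem~2.14]{JLR}, $S$ contains no member of $\Gamma'$ with probability at most $\exp(-\mu^2/(2\bar\Delta))$. This gives (i).

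Otherwise all tight sets are nonempty. Each member of $\Gamma'$ is tight, and by maximality each other member of $\Gamma$ contains a tight set. By double counting, there are at most $\binom hj|\Gamma'|/R^{h-j}\le2^dR^j$ tight sets of size $j$. So the tight sets form a small cover.
\end{proof}

\subsection{Labeling one group}

The core of the proof is an unbalanced scheme. One side receives logarithmic labels, and the other receives labels much shorter than its own cardinality.

\begin{prop}\label{prop:group}
Let $A,Q\subset\reals^d$ be finite, with $|A|\le m$ and $m\ge2$, and let $f\in\Pol$ have no zero on $A\times Q$. Put $\lambda=(m\log m)^{d/(d+1)}$. There are labels of $O(\lambda\log m)$ bits for the elements of $A$, and of $O(\log m)$ bits for the elements of $Q$, from which an algorithm depending only on $d$ and $t$ computes the sign of $f$.
\end{prop}

\begin{proof}
We may assume that $m$ is large, so that $\lambda\le m$. Number the points of $A$. The plan is to replace each $x\in A$ by a short list of substitutes, each defined by seeds and a few other points, and then to apply Lemma~\ref{lem:dict} to the seeds.

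\medskip\noindent\emph{Step 1: replacing $Q$.}
Apply Lemma~\ref{lem:sample} to $f$ and $A$, obtaining a vector $\delta$. For each sign vector that $Q$ realizes on $A$, fix one point $y=F_\sigma(f,\delta,\bar a)$ that realizes it, where the entries of $\bar a$ lie in $A$. Call $(\sigma,\bar a)$ the \emph{description} of $y$, and let $T(y)$ be the set of entries of $\bar a$. Thus $|T(y)|\le d$.

These points form a set $Y$ of size $O(m^d)$, and $f$ has no zero on $A\times Y$. It suffices to label $A$ and $Y$, since an element of $Q$ can use the label of the element of $Y$ with the same sign vector.

\medskip\noindent\emph{Step 2: substitutes.}
Apply Lemma~\ref{lem:sample} again, to $f^*(y,x)=f(x,y)$ and the set $Y$, obtaining a vector $\delta'$. Let $X$ be the set of all points $F_\tau(f^*,\delta',\bar y)$, where the entries of $\bar y$ lie in $Y$. Then $|X|=m^{O(1)}$.

For $x\in A$ and $B\subseteq A$, the lemma applied to the subset $\{y\in Y:T(y)\subseteq B\}$ gives a point $z(x,B)\in X$ such that
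\begin{equation}\label{eq:agree}
\sgn f(z(x,B),y)=\sgn f(x,y)\qquad\text{for all }y\in Y\text{ with }T(y)\subseteq B.
\end{equation}
This point is defined by at most $d$ elements of that subset, each of which is defined by at most $d$ points of $B$. Hence it is the value of one of $O(1)$ fixed semialgebraic maps at $f,\delta,\delta'$ and at most $d^2$ points of $B$. We call these maps the \emph{composite maps}.

\medskip\noindent\emph{Step 3: seeds.}
For $x\in A$, $z\in X$, $J\subseteq A$, and $1\le h\le d-|J|$, define
\[
\Gamma(x,z,J,h)=\bigl\{T(y)\setminus J:\ y\in Y,\ J\subseteq T(y),\ |T(y)\setminus J|=h,\ \sgn f(z,y)\ne\sgn f(x,y)\bigr\}.
\]
There are $m^{O(1)}$ such families. Put $p=\lambda/m$ and $R=\lceil C\log m/p\rceil$, for a large constant $C$. Since $\log m/p=(m\log m)^{1/(d+1)}$, we have $R^d=O(\lambda)$.

Choose $S\subseteq A$ at random with probability $p$ for each element. By Markov's inequality, $|S|\le2\lambda$ with probability at least $1/2$. By Lemma~\ref{lem:cover} and a union bound, the following holds with probability greater than $1/2$:
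\begin{equation}\label{eq:seeds}
\text{every }\Gamma(x,z,J,h)\text{ with no member contained in }S\text{ has a small cover.}
\end{equation}
Fix a set $S$ with both properties. Its elements are the \emph{seeds}.

\medskip\noindent\emph{Step 4: lists.}
Fix $x\in A$. For $J\subseteq A$ with $|J|\le d$, write $z_J=z(x,S\cup J)$. By~\eqref{eq:agree}, no member of $\Gamma(x,z_J,J,h)$ is contained in $S$. By~\eqref{eq:seeds}, we can fix a small cover of this family for each $1\le h\le d-|J|$. For each set $K$ in these covers, call $J\cup K$ a \emph{child} of $J$. Note that $K$ is nonempty and disjoint from $J$, and that $|J\cup K|\le d$.

Let $\mathcal L_x$ consist of the empty set and all its descendants. A set $J$ has at most $d2^dR^j$ children of size $|J|+j$. By induction on $i$, the list $\mathcal L_x$ has $O(R^i)$ members of size $i$. Therefore $|\mathcal L_x|=O(R^d)=O(\lambda)$.

Let $y\in Y$, and let $J$ be inclusion-maximal among the members of $\mathcal L_x$ contained in $T(y)$. We claim that
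\begin{equation}\label{eq:correct}
\sgn f(z_J,y)=\sgn f(x,y).
\end{equation}
Suppose not. By~\eqref{eq:agree}, the set $T(y)\setminus J$ is nonempty, so it belongs to $\Gamma(x,z_J,J,h)$ for some $h\ge1$. It then contains a set $K$ of the corresponding cover. The child $J\cup K$ belongs to $\mathcal L_x$ and is contained in $T(y)$, which contradicts the maximality of $J$.

\medskip\noindent\emph{Step 5: the dictionary.}
Put $k=\lceil2\lambda\rceil$ and list the seeds as $u_1,\ldots,u_k$, padding the list with arbitrary points. A \emph{term} is a composite map in which each point argument is assigned either a seed index in $[k]$ or one of $d$ placeholders. There are $k^{O(1)}$ terms, and the set of terms depends only on $d,t,k$.

Let $y$ have description $(\sigma,\bar a)$. For a term $e$, let $e(y)$ be the point obtained by substituting $u_i$ for the seed index $i$, and the $j$th entry of $\bar a$ for the $j$th placeholder (or the origin, if $\bar a$ is too short). The \emph{table} of $y$ is the vector
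\[
w_y=\bigl(\sgn f(e(y),y)\bigr)_e,
\]
indexed by all terms. It is a function of $f,\delta,\delta',u_1,\ldots,u_k$, and the description $(\sigma,\bar a)$.

Let $\M$ be the set of all $k$-tuples of tables obtained from arbitrary real values of $f,\delta,\delta',u_1,\ldots,u_k$ and $k$ arbitrary descriptions. This set depends only on $d,t,k$, and it is computable by Tarski's decision procedure.

To bound its size, fix the $k$ indices $\sigma$, which can be done in $2^{O(k)}$ ways. There remain $O(k)$ real variables. Each of the $k^{O(1)}$ entries of the $k$ tables is given by one of $O(1)$ fixed semialgebraic functions, applied to $O(1)$ of these variables. By quantifier elimination, it is determined by the signs of $O(1)$ polynomials of bounded degree. Lemma~\ref{lem:signs} now gives $|\M|\le2^{O(k\log k)}$.

Every $k$-tuple of the tables $w_y$, $y\in Y$, belongs to $\M$, even with repetitions. Apply Lemma~\ref{lem:dict} to these tables with $b=O(\log k)$, repeating some of them if $|Y|<k$. We obtain a key of $O(\lambda\log m)$ bits and a code of $O(\log m)$ bits for each $y\in Y$.

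\medskip\noindent\emph{Step 6: labels.}
The label of $y$ consists of its code and the numbers of the entries of $\bar a$, in order. The label of $x$ consists of the key and one record for each $J\in\mathcal L_x$. The record lists the numbers of the elements of $J$, names the composite map that defines $z_J$, and gives each point argument of this map as a seed index or as the number of an element of $J$. A record takes $O(\log m)$ bits, so the labels have the stated lengths.

Given the two labels, the decoder finds a maximal $J\in\mathcal L_x$ contained in $T(y)$. Every element of $J$ is an entry of $\bar a$, so the decoder can turn the record of $J$ into a term $e$ with $e(y)=z_J$. It recovers $w_y$ from the key and the code, and returns the entry indexed by $e$. By~\eqref{eq:correct}, this is $\sgn f(x,y)$.
\end{proof}

\subsection{Main construction}

Say that $y\in Q$ \emph{splits} a subset of $P$ if $f(\cdot,y)$ takes both signs on it. Since $f$ has no zero on $P\times Q$, we are free to perturb $P$, and a single polynomial partition suffices. The use of general position here follows Agarwal, Matou\v sek, and Sharir~\cite{AMS}.

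\begin{lemma}\label{lem:groups}
Let $|P|=n$ and $1\le m\le n$. There is a partition of $P$ into $O(n/m)$ groups of size at most $m$, such that each $y\in Q$ splits $O((n/m)^{1-1/d})$ groups.
\end{lemma}

\begin{proof}
Perturb $P$, without changing any sign on $P\times Q$, so that its $dn$ coordinates are algebraically independent. Apply Lemma~\ref{lem:gk} with $r=n/m$, and let $D$ be the degree of $g$. The points in each component of $\{g\ne0\}$ form a group.

By algebraic independence, the interpolation matrix of the monomials of degree at most $D$ at any $\binom{D+d}d$ points of $P$ is nonsingular. So $g$ vanishes at fewer than $\binom{D+d}d=O(r)$ points of $P$. Each of these forms a group by itself, which is never split.

If $y$ splits the group of a component, then the zero set of the nonzero polynomial $f(\cdot,y)$ meets that component. This happens for $O(r^{1-1/d})$ components.
\end{proof}

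\begin{proof}[Proof of Proposition~\ref{prop:bip}]
We may assume that $|P|=n$ and that $n$ is large. Put
\[
L=(n\log n)^{\alpha_d},\qquad m=\bigl\lceil L^{1+1/d}/\log n\bigr\rceil.
\]
Then $2\le m\le n$. Since $1/\alpha_d=(1+1/d)+d/(d-1)$, we have
\[
(m\log m)^{d/(d+1)}=O(L)\qquad\text{and}\qquad(n/m)^{1-1/d}\le L.
\]
Partition $P$ by Lemma~\ref{lem:groups}, and apply Proposition~\ref{prop:group} to each group and $Q$. Choose one representative in each group. By Lemma~\ref{lem:signs}, the sets $\{x:f(x,y)>0\}$, for $y\in Q$, satisfy the hypothesis of Lemma~\ref{lem:path}. We can therefore order the groups so that each $f(\cdot,y)$ changes sign $O(L)$ times along the representatives.

A point $x\in P$ stores the position of its group in this order, and its label from Proposition~\ref{prop:group}. A point $y\in Q$ stores the sign of $f(\cdot,y)$ at the first representative and the positions of the sign changes. For each of the $O(L)$ groups that it splits, it also stores the position of the group and its own $O(\log m)$-bit label for that group.

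If $y$ splits the group of $x$, the decoder uses Proposition~\ref{prop:group}. Otherwise it returns the sign at the representative of that group. All labels have $O(L\log n)$ bits, which is $O(n^{\alpha_d}\log^{3/2}n)$ because $\alpha_d<1/2$.
\end{proof}

\section{Hereditary families}\label{sec:her}

We now prove the two bounds in terms of the speed. Corollary~\ref{cor:tight} follows from them by taking $\varphi(x)=\log x$ and $\varphi(x)=x^\beta$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be an $n$-vertex member of the hereditary family $\F$, and put $m=\lceil\sqrt n\,\rceil$. We may assume that $n\ge2m$ and $m\ge2$. Let $\M$ be the set of $m\times m$ matrices that occur, in the adjacency matrix of a member of $\F$ on $[2m]$, as the block with rows $m+1,\ldots,2m$ and columns $1,\ldots,m$. View each matrix as an $m$-tuple of rows. Then $|\M|\le s(2m)\le2^{mb}$, where $b=\lceil\frac1m\log s(2m)\rceil$.

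Cover the vertices of $G$ by at most $m$ ordered groups of exactly $m$ vertices, with each vertex in at most two groups. Fix a group $A$. For $v\notin A$, let $w_v\in\{0,1\}^m$ be the row of $v$ on $A$. Since $\F$ is hereditary, the rows of any $m$ distinct vertices outside $A$ form a member of $\M$. Lemma~\ref{lem:dict} thus gives a key for $A$ and a code for each $v\notin A$.

A vertex stores its code for every group that does not contain it. For every group that contains it, it stores the index of the group, its position in the group, the key of the group, and its own row on the group. This takes $O(mb+m\log m)=O(\log s(2m)+m\log m)$ bits.

To test a pair $u,v$, the decoder takes a group $A$ containing $u$. The row of $v$ on $A$ is either stored in the label of $v$, or obtained from the code of $v$ and the key held by $u$. The decoder returns its entry at the position of $u$.
\end{proof}

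\subsection{The lower bound}

We follow Hatami and Hatami~\cite{HH} in choosing a few random graphs that defeat every decoder, and then taking their induced subgraphs. The difference is that we draw all graphs of a given order from one fixed host graph. A small induced subgraph then costs only one bit per host edge to describe, which allows a higher density.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large, and put
\[
\Lambda=\sqrt n\,\varphi(\sqrt n),\qquad p=\Lambda/n\le n^{-\gamma/2},\qquad C=\lceil8/\gamma\rceil.
\]
There is a graph $H_n$ on $[n]$ such that:
\begin{enumerate}
\item[(a)] $H_n$ has at least $n\Lambda/4$ edges;
\item[(b)] every set of $k\ge1$ vertices spans at most $3k^2p+2k\log n$ edges;
\item[(c)] every set of $k$ vertices, with $1\le k\le n^{\gamma/4}$, spans fewer than $Ck$ edges.
\end{enumerate}
Indeed, the random graph $G(n,p)$ has these properties with probability tending to $1$. Property (a) follows from Chernoff's bound. A binomial variable is at least $q$ with probability at most $2^{-q}$ whenever $q$ is at least six times its mean. So a given $k$-set violates (b) with probability at most $n^{-2k}$. It violates (c) with probability at most
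\[
\binom{\binom k2}{Ck}p^{Ck}\le(kp)^{Ck}\le n^{-2k}.
\]
A union bound over the at most $n^k$ sets of each size $k$ completes the argument.

Put $L=\lfloor\Lambda/8\rfloor$. A decoder for $L$-bit labels represents at most $2^{nL}$ graphs on $[n]$. By (a), this is at most half of the spanning subgraphs of $H_n$. Choose $2^{2L}+1$ spanning subgraphs independently and uniformly. A given decoder represents all of them with probability at most $2^{-2^{2L}-1}$, and there are $2^{2^{2L}}$ decoders. Hence there is a set $\mathcal G_n$ of at most $2^{2L}+1\le2^\Lambda$ spanning subgraphs of $H_n$ such that no decoder for $L$-bit labels represents them all.

Let $\F$ consist of all graphs isomorphic to an induced subgraph of a member of $\mathcal G_n$, for some large $n$. This family is hereditary, and it needs labels of more than $L=\Omega(\sqrt n\,\varphi(\sqrt n))$ bits for all large $n$.

It remains to count its members on $[k]$, for large $k$. By (c), those that come from some $n\ge k^{4/\gamma}$ have fewer than $Ck$ edges, so they number $2^{O(k\log k)}$. Any other member comes from some $n<k^{4/\gamma}$ and an injection $[k]\to[n]$, which can be chosen in $2^{O(k\log k)}$ ways. Fix these choices.

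If $k\le\sqrt n$, the graph is determined by a subset of the edges that the image spans in $H_n$. Since $\varphi(x)/x$ is nonincreasing, we have $kp\le\varphi(k)$. By (b), there are $2^{O(k\varphi(k))}$ such subsets.

If $k>\sqrt n$, the graph is determined by a member of $\mathcal G_n$. Since $\varphi$ is nondecreasing, there are at most $2^\Lambda\le2^{k\varphi(k)}$ of these.

As $\varphi(k)\ge\log k$, the speed of $\F$ is $2^{O(k\varphi(k))}$.
\end{proof}

\end{document}
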